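\documentclass{elsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\er}{\mathbb{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\MSE}{\mathrm{MSE}}
\def\x{\mathbf{x}}
\def\z{\mathbf{z}}
\def\n{\mathbf{n}}
\def\F{\mathbf{F}}
\def\G{\mathbf{G}}
\def\H{\mathbf{H}}
\def\I{\mathbf{I}}
\def\P{\mathbf{P}}
\def\R{\mathbf{R}}
\def\S{\mathbf{S}}
\def\X{\mathbf{X}}
\def\tr{\textnormal{tr}}

\begin{document}

\begin{frontmatter}

\title{Robust Fusion Frames, Sums of Squares, and Averages over Erasures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kutyniok, Pezeshki, Calderbank, and Liu showed that equi-distance tight
fusion frames are optimal for the linear estimation of a white random
vector under noise and subspace erasures, and that they meet the simplex
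bound. We give a short proof. For arbitrary subspaces and an arbitrary
linear filter, we write the mean-squared error (MSE) as a constant plus a
sum of squares. Setting the squares to zero shows that tight fusion frames
are optimal and produces their Wiener filter. Setting blocks of that filter
to zero gives the MSE under erasures. We then observe that the average of
this MSE over all patterns of $k$ erasures is the same for all tight fusion
frames of a given size. An equi-distance frame has the same MSE for every
pattern, so its worst case cannot be improved. The argument inverts no
matrix and needs no result on packings.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Fusion frames go back to Casazza and Kutyniok \cite{CK04}. Let
$\W_1,\ldots,\W_N$, $N\ge2$, be nonzero subspaces of $\RR^M$, with
dimensions $m_i$ and orthogonal projections $\P_i$. They form a
\emph{fusion frame} if there are bounds $0<B_-\le B_+$ with
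\[
B_-\I\le \S\le B_+\I,\qquad \S=\sum_{i=1}^N\P_i .
\]
The fusion frame is \emph{tight} if $\S$ is a multiple of $\I$. Comparing
traces shows that the multiple must be the \emph{redundancy}
\[
A=\frac1M\sum_{i=1}^N m_i .
\]
We write $\|\cdot\|$ for the Frobenius norm. If all subspaces have dimension
$m$, their \emph{chordal distances} are defined by
\begin{equation}\label{eq:chordal}
d_c^2(i,j)=\tfrac12\|\P_i-\P_j\|^2=m-\tr[\P_i\P_j].
\end{equation}
We call the subspaces \emph{equi-distance} if they have equal dimensions and
$d_c(i,j)$ is the same for all $i\ne j$.

In applications, each projection of a signal is the data of one sensor
cluster, one processor, or one packet. It arrives with noise, and it may not
arrive at all. Kutyniok et al.\ \cite{KPCL} study a random signal recovered
from such data by the linear minimum mean-squared error (LMMSE) filter, or
Wiener filter. The filter is designed for complete data and is left
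unchanged when erasures occur. For a white signal, their main result
consists of the following statements.
\begin{itemize}
\item[(i)] Without erasures, tight fusion frames minimize the mean-squared
error (MSE).
\item[(ii)] Among tight fusion frames, those with equal dimensions are most
robust to one erasure, and the best dimension is an endpoint of the allowed
range.
\item[(iii)] Among tight fusion frames of $m$-dimensional subspaces, the
equi-distance ones are most robust to two or more erasures.
\item[(iv)] An equi-distance fusion frame is tight exactly when its distance
meets the simplex bound, and it is then an optimal Grassmannian packing.
\end{itemize}
They also give a form of (i) for a general signal covariance. References to
\cite{KPCL} are to the arXiv text of September 2007.

The proof in \cite{KPCL} starts from the Wiener formula for an
$NM\times NM$ measurement covariance matrix. It applies the matrix inversion
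lemma and eigenvalue bounds to obtain (i). It then expands the error
covariance under erasures and applies the inversion lemma again. Statement
(iii) is reduced, through principal angles, to the simplex bound of Conway
et al.\ \cite{CHS96}, and (iv) uses Lagrange multipliers. Bruckstein et al.\
\cite{BEFL} revisit (i), again with the inversion lemma, and carry out the
optimization with Lagrange multipliers. For (iv), Fickus et al.\
\cite{FJMW17} give a proof that consists of expanding one square. We use
their proof of that part and do not claim to shorten it.

Related questions have been studied by several authors. Goyal et al.\
\cite{GKK01} show that unit-norm tight frames are optimal for one erasure.
Holmes and Paulsen \cite{HP04} and Bodmann and Paulsen \cite{BP05} treat
several erasures in the operator norm, and \cite{BP05} considers averages
over erasure patterns. Bodmann \cite{Bod07} extends the operator norm
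analysis to fusion frames, and in \cite{Bod13} he points to a simpler
setting in which equi-distance fusion frames are also optimal. Erasure
errors of ordinary frames in the Frobenius norm are studied in
\cite{ADM24,MHM25}.

In this paper, we simplify the estimation and erasure statements
(i)--(iii). The main step is to keep the filter arbitrary and to complete
the square around a point that depends on the subspaces only through
$\P_i$ and the number $A$. The resulting identity \eqref{eq:key} optimizes
the filter and the subspaces at once. It also contains the erasure formula,
because a filter applied to incomplete data is just another filter. One
average then handles every number of erasures, without the simplex bound.
Both devices are classical: completing the square is a textbook route to the
Wiener filter \cite{KSH00}, and comparing a maximum with a mean is the idea
behind the bounds of Rankin \cite{Ran55} and Welch \cite{Wel74}. Our
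contribution is the form \eqref{eq:key} and the short proof it permits.

The proof also gives slightly more. In (iii), the competitors may have
unequal dimensions and unequal distances, whereas the argument in
\cite{KPCL} for three or more erasures compares only equi-distance frames.
In (ii), the best dimension turns out to be the largest one at every
signal-to-noise ratio (SNR). This corrects a formula in \cite{KPCL}; see
Remark~\ref{rem:snr}.

Section~\ref{sec:lmmse} derives the identity and proves (i).
Section~\ref{sec:erasures} proves (ii) and (iii), and
Section~\ref{sec:packings} proves (iv). Section~\ref{sec:example} gives an
example, and Section~\ref{sec:conclusions} concludes.

\section{LMMSE Estimation by Completing the Square}
\label{sec:lmmse}

We observe $\z_i=\P_i\x+\n_i$ for $i=1,\ldots,N$. The random vectors
$\x,\n_1,\ldots,\n_N\in\RR^M$ have mean zero and are mutually uncorrelated,
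and each $\n_i$ has covariance $\sigma_n^2\I$ with $\sigma_n>0$. A
\emph{filter} $\F$ is a list of $M\times M$ matrices $\F_1,\ldots,\F_N$, and
its estimate of $\x$ is $\sum_i\F_i\z_i$. The estimation error is
\begin{equation}\label{eq:error}
(\I-\H)\x-\sum_i\F_i\n_i,\qquad\text{where}\quad \H=\sum_i\F_i\P_i .
\end{equation}
We denote its expected squared length by $\MSE(\F)$. The LMMSE filter is the
minimizer of $\MSE(\F)$.

\subsection{White Signals}

Let $\x$ have covariance $\sigma_x^2\I$ with $\sigma_x>0$. The terms in
\eqref{eq:error} are uncorrelated, so
\[
\MSE(\F)=\sigma_x^2\|\I-\H\|^2+\sigma_n^2\sum_i\|\F_i\|^2 .
\]
Put
\[
\alpha=\frac{\sigma_x^2}{A\sigma_x^2+\sigma_n^2},\qquad
\MSE_0=M\sigma_x^2(1-\alpha A)=M\alpha\sigma_n^2 .
\]
Since $\sum_i\tr[\F_i\P_i]=\tr[\H]$ and $\sum_i\|\P_i\|^2=MA$, the following
three squares share one expression $t=2\,\tr[\H]-\alpha MA$:
\begin{align*}
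\|\I-\H\|^2&=\|\H\|^2-t+M(1-\alpha A),\\
\|\alpha A\I-\H\|^2&=\|\H\|^2-\alpha A\,t,\\
\textstyle\sum_i\|\F_i-\alpha\P_i\|^2&=\textstyle\sum_i\|\F_i\|^2-\alpha\,t .
\end{align*}
Because $\alpha A\sigma_x^2+\alpha\sigma_n^2=\sigma_x^2$, it follows that
\begin{equation}\label{eq:key}
\boxed{\;\MSE(\F)=\MSE_0+\sigma_x^2\,\|\alpha A\I-\H\|^2
+\sigma_n^2\sum_i\|\F_i-\alpha\P_i\|^2.\;}
\end{equation}
No assumption has been made on the subspaces or on the filter. The last sum
vanishes exactly when $\F_i=\alpha\P_i$ for all $i$. In that case
$\H=\alpha\S$, and the other square vanishes exactly when $\S=A\I$. This
proves (i).

\begin{theorem}\label{thm:tight}
For all subspaces of total dimension $MA$ and all filters,
$\MSE(\F)\ge\MSE_0$. Equality holds if and only if the subspaces form a
tight fusion frame and $\F_i=\alpha\P_i$ for all $i$. In particular,
$\F_i=\alpha\P_i$ is the LMMSE filter of a tight fusion frame.
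\end{theorem}

\subsection{General Signal Covariance}

This subsection is not used later. It recovers the form of (i) that
\cite{KPCL} gives for a positive definite signal covariance $\R$, and it is
the only place where we invert a matrix. Write $\|\X\|_\R^2=\tr[\X\R\X^T]$,
so that $\MSE(\F)=\|\I-\H\|_\R^2+\sigma_n^2\sum_i\|\F_i\|^2$. Replace
$\alpha$ by $\G=(\S+\sigma_n^2\R^{-1})^{-1}$. Since
$(\R\S+\sigma_n^2\I)\G=\R$, the same expansion gives
\begin{align*}
&\|\G\S-\H\|_\R^2+\sigma_n^2\sum_i\|\F_i-\G\P_i\|^2\\
&\qquad=\|\H\|_\R^2+\sigma_n^2\sum_i\|\F_i\|^2
 -\tr\big[(2\H-\G\S)(\R\S+\sigma_n^2\I)\G\big]\\
&\qquad=\MSE(\F)-\tr[(\I-\G\S)\R]=\MSE(\F)-\sigma_n^2\,\tr[\G].
\end{align*}
The left side vanishes at $\F_i=\G\P_i$, so the minimum MSE is
$\sigma_n^2\,\tr[\G]$. Inversion reverses the order of positive definite
matrices. Hence, if $\lambda_1,\ldots,\lambda_M$ are the eigenvalues of
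$\R$,
\[
\sum_{\ell=1}^M\frac{\sigma_n^2\lambda_\ell}{\sigma_n^2+B_+\lambda_\ell}
\;\le\;\min_\F\MSE(\F)\;\le\;
\sum_{\ell=1}^M\frac{\sigma_n^2\lambda_\ell}{\sigma_n^2+B_-\lambda_\ell}.
\]
The lower bound is attained when $\S=B_+\I$. Thus tight fusion frames are
optimal for a given upper frame bound, as shown in \cite{KPCL}.

\section{Robustness to Erasures by Averaging}
\label{sec:erasures}

As in \cite{KPCL}, we now take the signal to be white and the fusion frame
to be tight, and we keep the LMMSE filter fixed. Erasing the measurements
indexed by $\er\subset\{1,\ldots,N\}$ amounts to using $\F_i=\mathbf 0$ for
$i\in\er$ and $\F_i=\alpha\P_i$ otherwise. Then
$\alpha A\I-\H=\alpha\sum_{i\in\er}\P_i$, and \eqref{eq:key} reads
\begin{equation}\label{eq:erasure}
\MSE(\er)=\MSE_0+\alpha^2(\sigma_x^2+\sigma_n^2)\sum_{i\in\er}m_i
+\alpha^2\sigma_x^2\sum_{i,j\in\er,\ i\ne j}\tr[\P_i\P_j].
\end{equation}
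Since any $k$ subspaces may be lost, robustness is measured by the worst
case $\MSE_k=\max_{|\er|=k}\MSE(\er)$, where $1\le k\le N$.

Over the full index set, both sums in \eqref{eq:erasure} are fixed by
tightness:
\[
\sum_i m_i=MA,\qquad
\sum_{i\ne j}\tr[\P_i\P_j]=\|A\I\|^2-\sum_i m_i=MA(A-1).
\]
A uniformly random $k$-set contains a given index with probability $k/N$,
and two given indices with probability $k(k-1)/(N(N-1))$. The mean of
$\MSE(\er)$ over all $k$-sets is therefore
\[
\mu_k(A)=\MSE_0+\alpha^2MA\left[(\sigma_x^2+\sigma_n^2)\frac kN
+\sigma_x^2(A-1)\frac{k(k-1)}{N(N-1)}\right].
\]
This number is the same for all tight fusion frames with $N$ subspaces and
redundancy $A$. A maximum is at least a mean, so
\begin{equation}\label{eq:mean}
\MSE_k\ge\mu_k(A),
\end{equation}
with equality if and only if all $k$-sets give the same MSE. It only remains
to read off from \eqref{eq:erasure} when this happens.

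\subsection{One Erasure}

All single erasures give the same MSE exactly when the dimensions $m_i$ are
equal. To compare different dimensions, put $\tau=\sigma_n^2/\sigma_x^2$.
Then
\begin{align*}
\mu_1(A)&=M\sigma_x^2\left[\frac{\tau}{A+\tau}
+\frac{(1+\tau)A}{N(A+\tau)^2}\right],\\
\mu_1'(A)&=M\sigma_x^2\,
\frac{(1+\tau)(\tau-A)-N\tau(A+\tau)}{N(A+\tau)^3}.
\end{align*}
Every tight fusion frame has $A\ge1$, because $A\I\ge\P_1$. For $A\ge1$ we
have $(1+\tau)(\tau-A)<(1+\tau)\tau\le N\tau(A+\tau)$, so $\mu_1$ is
strictly decreasing. Together with \eqref{eq:mean}, this proves (ii).

\begin{theorem}\label{thm:one}
A tight fusion frame satisfies $\MSE_1\ge\mu_1(A)$, with equality if and
only if its subspaces have equal dimensions. For equal dimensions $m$, the
value $\mu_1(Nm/M)$ decreases strictly with $m$. If only dimensions
$m_i\le m_{\max}$ are allowed, then $\MSE_1\ge\mu_1(Nm_{\max}/M)$, with
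equality if and only if every $m_i$ equals $m_{\max}$.
\end{theorem}

\begin{remark}\label{rem:snr}
{\rm Theorem 3.1 of \cite{KPCL} chooses between the smallest and the largest
allowed dimension according to the position of the critical point $\tilde m$
of $m\mapsto\mu_1(Nm/M)$. By the formula for $\mu_1'$,
\[
\tilde m=\frac MN\cdot\frac{\tau\,(1-(N-1)\tau)}{1+(N+1)\tau}<\frac MN .
\]
The expression printed in \cite{KPCL} has a factor $1-2\sigma_x^2$ where
$-\sigma_x^2$ should stand. With the correct value, $\tilde m$ lies below
every allowed dimension. The rule given there then always selects
$m_{\max}$, in agreement with Theorem~\ref{thm:one}, and the choice does not
depend on the SNR.}
\end{remark}

\subsection{Two or More Erasures}

For equi-distance subspaces, neither $m_i$ nor $\tr[\P_i\P_j]$, $i\ne j$,
depends on the indices. By \eqref{eq:erasure}, $\MSE(\er)$ then depends only
on $|\er|$, so equality holds in \eqref{eq:mean} for every $k$. Conversely,
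equality for $k=1$ makes the dimensions equal, and equality for $k=2$ then
makes the numbers $\tr[\P_i\P_j]$ equal. This proves (iii).

\begin{theorem}\label{thm:many}
For every $k$, an equi-distance tight fusion frame minimizes $\MSE_k$ among
all tight fusion frames for $\RR^M$ with the same number of subspaces and
the same total dimension. The minimum is $\mu_k(A)$. A tight fusion frame
attains $\mu_k(A)$ for both $k=1$ and $k=2$ only if it is equi-distance.
\end{theorem}

\section{Connection with Grassmannian Packings}
\label{sec:packings}

A set of $N$ subspaces of dimension $m$ in $\RR^M$ is an \emph{optimal
packing} if it maximizes $\min_{i\ne j}d_c(i,j)$. The \emph{simplex bound}
of \cite{CHS96} is the number
\[
D=\frac{m(M-m)}{M}\,\frac{N}{N-1}.
\]
We follow Fickus et al.\ \cite{FJMW17}. For arbitrary $m$-dimensional
subspaces we have $\tr[\S]=MA=Nm$, and \eqref{eq:chordal} gives
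\[
\|\S-A\I\|^2=\sum_{i,j}\big(m-d_c^2(i,j)\big)-\frac{N^2m^2}{M}
=\sum_{i\ne j}\big(D-d_c^2(i,j)\big).
\]
So the mean of $d_c^2(i,j)$ over $i\ne j$ is at most $D$, and it equals $D$
exactly when $\S=A\I$. This proves (iv), together with the simplex bound
itself.

\begin{theorem}
Any $N$ subspaces of dimension $m$ in $\RR^M$ satisfy
$\min_{i\ne j}d_c^2(i,j)\le D$. Equi-distance subspaces with common distance
$d_c$ form a tight fusion frame if and only if $d_c^2=D$.
\end{theorem}

\begin{corollary}
The subspaces of an equi-distance tight fusion frame form an optimal
packing.
\end{corollary}

\section{An Example}
\label{sec:example}

Take $N=6$ lines in $\RR^3$ and $\sigma_x^2=\sigma_n^2=1$, so that $A=2$ and
$\alpha=\frac13$. For a tight fusion frame, \eqref{eq:erasure} gives
$\MSE(\{i,j\})=(13+2\,\tr[\P_i\P_j])/9$, and $\mu_2(2)=\frac{67}{45}$.

The six diagonals of the icosahedron have $\tr[\P_i\P_j]=\frac15$ for all
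$i\ne j$. Their squared distance is $\frac45=D$, so they form a tight fusion
frame, and every pair of erasures gives the MSE $\frac{67}{45}$. The three
coordinate axes, each taken twice, also form a tight fusion frame. Twelve of
its pairs give $\frac{13}{9}$ and three give $\frac{15}{9}$. The mean is
again $\frac{67}{45}$, but the worst case is $\frac{75}{45}$.

\section{Conclusions}
\label{sec:conclusions}

We derived the robustness theorems of Kutyniok et al.\ from one identity and
one average. The identity \eqref{eq:key} yields the optimality of tight
fusion frames, their LMMSE filter, and their MSE under erasures. The average
shows that tightness already fixes the mean MSE for each number of erasures.
Equal dimensions and equal distances are optimal because they make every
erasure pattern attain that mean.

\end{document}
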